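\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\bu}{\overline{b}}
\newcommand{\bl}{\underline{b}}
\newcommand{\gu}{\overline{\gamma}}
\newcommand{\gl}{\underline{\gamma}}
\newcommand{\Rp}{\mathbb{R}_{+}}

\title{A short proof of stability and chaos\\ in a duopoly game with ambiguity aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Radi and Gardini on the global dynamics of a Cournot duopoly with ambiguity-averse firms. Convergence to equilibrium follows from one factorization, with no study of the second iterate. The chaotic cases, originally deduced from the bifurcation theory of the skew-tent map, are proved directly by choosing an almost longest image of an interval and rescaling. The proof also shows that two restrictions in the theorem are unnecessary: whenever the equilibrium is repelling, the best-reply map has a unique attractor, made of $2^{k}$ cyclical chaotic intervals, with $k$ an explicit function of two slopes.
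\end{abstract}

\section{Introduction}

A firm is ambiguity averse, in the sense of \citet{GS}, when it ranks its actions by their outcome under the least favorable of its beliefs. \citet{RG} study two such firms that compete in quantities, each expecting the rival to repeat its last output. Although demand is linear, the best reply $f$ is bimodal. Their main result, Theorem 1 of their paper, classifies the global dynamics of $f$ into six cases, which range from a globally stable equilibrium to cyclical chaotic intervals. The present paper gives a simpler proof of this classification.

The result connects two lines of research. One, going back to \citet{Theocharis}, concerns the loss of stability of the Cournot equilibrium as the number of competitors grows. The other, see \citet{Rand} and \citet{Puu}, concerns chaos caused by non-monotonic best replies. An asymmetric version of the game is studied in \citet{RGG}.

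The original proof rests on two outside results. For global stability, it follows the graph of $f^{2}$ through several sub-cases to exclude 2-cycles, and then applies a convergence theorem for maps without 2-cycles, see \citet{ES}. For chaos, it applies the classification of the skew-tent map in \citet{SAG}. That classification goes back to \citet{ITN}, and elementary treatments are in \citet{Bassein}, \citet{LT} and \citet{CP}. The last is the closest to the present one. It obtains the $2^{k}$ intervals by an induction on seven statements that tracks their endpoints, and takes the one-interval case from two propositions of \citet{Bassein}. It also covers slopes that do not occur in the duopoly.

The proof below needs neither outside result. Three observations make it short. First, the three cases of convergence to equilibrium have a common cause, namely that the distance to the smallest fixed point decreases. Second, when the tent is drawn over the unit interval, its height governs both the length that an interval can lose by folding and the possibility of rescaling the second iterate. Either an almost longest image of an interval gives chaos at once, or the second iterate is another tent over a whole rescaled unit interval. Thus no endpoints have to be tracked, and the parameter values at which intervals merge are included. Third, one polynomial identity shows that, when the equilibrium is repelling, every trajectory of $f$ follows such a tent after two steps.

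Several ingredients are classical. The rescaling of the second iterate is that of \citet{ITN}, and the resulting thresholds for the number of intervals are known, see \citet{SAG} and \citet{CP}. Growth of lengths is the standard way to prove mixing for expanding interval maps, see \citet{Ruette}. The convergence proof uses the invariance argument of \citet{LaSalle}, and its comparison of $f$ with a reflection is an instance of the enveloping of \citet{Cull}. All the facts needed are proved here.

The paper is organized as follows. Section \ref{S:setup} recalls the model and gives the estimate behind the stable cases. Section \ref{S:tent} treats the skew-tent map. Section \ref{S:duopoly} proves the classification and extends it to unequal initial outputs. Section \ref{S:concl} concludes. The Appendix contains the proof of the extension.

\section{Model setup and preliminary results}\label{S:setup}

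A firm that produces $y$ against a rival output $x$ faces the price $\max\{1-by-\gamma x,0\}$. It maximizes the lower of its two profits for $(b,\gamma)\in\{(\bu,\gl),(\bl,\gu)\}$. As in Section 4 of \citet{RG}, we assume throughout that
\begin{equation}\label{E:par}
\bu\geq\gu\geq\bl\geq\gl\geq0,\qquad \bu>\bl>0,\qquad \gu>\gl .
\end{equation}
Outputs evolve under $T(x,y)=(f(y),f(x))$, where the best reply is the continuous map of $\Rp=[0,\infty)$ given by
\begin{equation}\label{E:f}
f(x)=\begin{cases}
f_{l}(x)=(1-\gl x)/(2\bu) & \text{if } 0\leq x\leq x_{l},\\
f_{m}(x)=rx & \text{if } x_{l}\leq x\leq x_{u},\\
f_{r}(x)=(1-\gu x)/(2\bl) & \text{if } x_{u}\leq x\leq x_{m},\\
0 & \text{if } x\geq x_{m},
\end{cases}
\end{equation}
with
\[
r=\frac{\gu-\gl}{\bu-\bl},\qquad
x_{l}=\frac{1}{\gl+2\bu r}\;<\;x_{u}=\frac{1}{\gu+2\bl r}\;<\;x_{m}=\frac{1}{\gu}.
\]
We also write
\[
s=\frac{\gu}{2\bl},\qquad x_{l}^{*}=\frac{1}{\gl+2\bu},\qquad x_{r}^{*}=\frac{1}{\gu+2\bl}.
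\]
Thus $f_{r}$ has slope $-s$, the slope of $f_{l}$ lies in $(-1,0]$, and $x_{l}^{*}$, $x_{r}^{*}$ are the fixed points of the affine maps $f_{l}$, $f_{r}$. Measuring output in units of $x_{m}$ divides the four parameters by $\gu$ and preserves $r$ and $s$. In all proofs we therefore take $\gu=1$, so that
\begin{equation}\label{E:norm}
x_{m}=1,\qquad f_{r}(x)=s(1-x),\qquad \bu\geq1,\qquad f_{l}\leq\frac12,\qquad x_{l}\leq\frac{1}{2r}.
\end{equation}

The following terms apply to any of the maps considered. Intervals have positive length, $|J|$ is the length of $J$, and the \emph{images} of $J$ are the sets $f^{n}(J)$, $n\geq0$. A nonempty compact set $B=f(B)$ is \emph{attracting} if all trajectories starting near $B$ converge to $B$. It is \emph{absorbing} if, more strongly, some iterate maps a neighborhood of $B$ into $B$. An \emph{attractor} is an attracting set that contains no smaller one.

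Compact intervals $I_{1},\dots,I_{n}$ with disjoint interiors are \emph{$n$-cyclical chaotic intervals} if $f(I_{i})=I_{i+1}$, with indices modulo $n$, and every subinterval $J$ of any $I_{i}$ has an image containing $I_{1}$. The later images of $J$ then contain each $I_{j}$ in turn. Hence, on the union of the intervals, $f$ is topologically transitive and sensitive to initial conditions. Periodic points are dense there as well, because a compact interval $J\subseteq f^{m}(J)$ contains a fixed point of $f^{m}$.

\begin{proposition}\label{P:fixed}
The set $F$ of fixed points of $f$ is $\{x_{l}^{*}\}$ for $r<1$, $[x_{l},x_{u}]$ for $r=1$, and $\{x_{r}^{*}\}$ for $r>1$. Moreover, $f(x)>x$ to the left of $F$ and $f(x)<x$ to its right.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:fixed}]
We have $f(0)>0$. The ratio $f(x)/x$ decreases strictly from $+\infty$ to $r$ on $(0,x_{l}]$, equals $r$ on $[x_{l},x_{u}]$, decreases strictly to $0$ on $[x_{u},1]$, and vanishes afterwards.
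\end{proof}

\begin{proposition}\label{P:dist}
Let $r\leq1$ or $s<1$, and let $x^{*}=\min F$. Then $|f(x)-x^{*}|<|x-x^{*}|$ for all $x\notin F$, and every trajectory converges to $F$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:dist}]
With $\sigma(x)=x+f(x)$,
\[
(x-x^{*})^{2}-(f(x)-x^{*})^{2}=\bigl(x-f(x)\bigr)\bigl(\sigma(x)-\sigma(x^{*})\bigr).
\]
We show that for $x\notin F$ both factors have the sign of $x-x^{*}$. For the first, this is Proposition \ref{P:fixed}. For the second, it is clear if $s<1$, as $\sigma$ is then strictly increasing. If $s\geq1$, then $r\leq1$, which reads $\bu+\gl\geq1+\bl$. So $1/x^{*}=\bu+(\bu+\gl)>2$. Now $\sigma$ is strictly increasing on $[0,x_{u}]$, which contains $x^{*}$, and for $x\geq x_{u}$ we have $\sigma(x)\geq\sigma(1)=1>2x^{*}=\sigma(x^{*})$. This proves the inequality.

Along a trajectory the distance to $x^{*}$ is thus non-increasing, and so it has a limit. Hence the trajectory is bounded, and each of its limit points $z$ satisfies $|f(z)-x^{*}|=|z-x^{*}|$. This forces $z\in F$.
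\end{proof}

\section{The dynamics of the skew-tent map}\label{S:tent}

The remaining parameters, $r>1$ and $s\geq1$, lead to the map
\[
g(x)=g_{\alpha,\beta}(x)=\min\{\alpha x,\ \beta(1-x)\},\qquad \alpha>1,\quad\beta\geq1 .
\]
Its turning point $c$, its positive fixed point $p$ and its height $h=g(c)$ are
\[
c=\frac{\beta}{\alpha+\beta}\;<\;p=\frac{\beta}{1+\beta}\;<\;h=\frac{\alpha\beta}{\alpha+\beta}.
\]
In this section we assume $h<1$, so that $g$ maps $(0,1)$ into $(0,h]\subset(0,1)$. Put $\ell=g(h)$ and $I=[\ell,h]$. Note that $\ell=h-\beta(h-c)\leq c$.

\begin{proposition}\label{P:tent}
The map $g$ has the following properties:
\begin{itemize}
\item[(a)] $g(I)=I$, and every compact subset of $(0,1)$ has an image inside $I$;
\item[(b)] $|g(J)|\geq h|J|$ for every interval $J\subseteq(0,1)$;
\item[(c)] The affine change of variable $\varphi$ with $\varphi(p)=0$ and $\varphi(p/\alpha)=1$ turns $g^{2}$ on $[p/\alpha,p]$ into $g_{\beta^{2},\alpha\beta}$ on $[0,1]$, whose height is $\beta h$. Moreover, $\beta h-1$ has the sign of $p-\alpha\ell$.
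\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:tent}]
On $(0,h]$ we have $\min\{\alpha x,\ell\}\leq g(x)\leq h$, hence $\min\{\alpha^{n}x,\ell\}\leq g^{n}(x)\leq h$. Together with $g([c,h])=I$, this gives (a).

The parts of $J$ to the left and to the right of $c$ have lengths at most $|g(J)|/\alpha$ and $|g(J)|/\beta$. Since $1/\alpha+1/\beta=1/h$, this gives (b).

On $[p/\alpha,p]$ we have $g\geq p>c$. So $g^{2}$ equals $p$ at both endpoints, and has slope $-\alpha\beta$ to the left of $c$ and $\beta^{2}$ to its right. Therefore $\varphi\circ g^{2}\circ\varphi^{-1}=g_{\beta^{2},\alpha\beta}$ on $[0,1]$. The height of this map is $\alpha\beta^{3}/(\beta^{2}+\alpha\beta)=\beta h$, and it also equals $\varphi(g^{2}(c))=\varphi(\ell)$. As $\varphi$ is decreasing and $\varphi(p/\alpha)=1$, this gives (c).
\end{proof}

To count the intervals, let $e_{j}=\lceil2^{j}/3\rceil$ for $j\geq0$, that is, $1,1,2,3,6,11,\dots$, and put
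\begin{equation}\label{E:k}
h_{j}(\alpha,\beta)=\frac{\alpha^{e_{j}}\beta^{e_{j+1}}}{\alpha+\beta},\qquad
k(\alpha,\beta)=\max\{j\geq0:\ h_{j}(\alpha,\beta)\leq1\}.
\end{equation}
Thus $h_{0}=h$ and $h_{1}=\beta h$, and for $\beta>1$ the sequence $h_{j}$ increases strictly to infinity. The $h_{j}$ are the heights obtained by repeating the rescaling, because $e_{j+2}=e_{j+1}+2e_{j}-1$ gives
\begin{equation}\label{E:shift}
h_{j}(\beta^{2},\alpha\beta)=h_{j+1}(\alpha,\beta).
\end{equation}

\begin{proposition}\label{P:chaos}
Let $\alpha,\beta>1$, $h<1$ and $k=k(\alpha,\beta)$. Then $g$ has $2^{k}$-cyclical chaotic intervals in $(0,1)$, which are pairwise disjoint if $h_{k}<1$. Their union $A$ is absorbing, and all but countably many trajectories in $(0,1)$ meet the interior of $A$. If $\beta h>1$ the only interval is $I$, and if $\beta h=1$ the intervals are $[p,h]$ and $[\ell,p]$.
\end{proposition}

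\begin{proof}[Proof of Proposition \ref{P:chaos}]
We use induction on $k$, the value $k=0$ being covered by the first case below. Since $g$ is at most two-to-one, only countably many trajectories meet a given countable set.

\emph{Case $\beta h\geq1$.} Take $A=I$. By Proposition \ref{P:tent}(a), $A$ is absorbing and every trajectory enters it, so only the chaotic intervals remain to be found. Let $J\subseteq I$ be an interval, and let $L$ be the supremum of the lengths of its images. Call an image \emph{long} if its length exceeds $L/\min\{\alpha,\beta\}$. Long images exist. Each of them contains $c$, since otherwise the next image would be longer than $L$.

Let $K$ be long. If $c\in g(K)$, then $g(K)\supseteq[c,h]$ and $g^{2}(K)=I$. Otherwise $g(K)\subseteq(c,h]$, and Proposition \ref{P:tent}(b) gives
\[
|g^{2}(K)|=\beta|g(K)|\geq\beta h|K|\geq|K|,
\]
so $g^{2}(K)$ is long. Either way $g^{2}(K)$ contains $c$, as well as $g^{2}(c)=\ell$. Hence
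\[
g^{3}(K)\supseteq[\alpha\ell,h].
\]
If $\beta h=1$, then $k=1$ and $\alpha\ell=p$. So $g$ exchanges $[p,h]$ and $[\ell,p]$, and we are done. If $\beta h>1$, then $k=0$ and $\alpha\ell<p<h$. The inverse $\psi(x)=1-x/\beta$ of the right branch maps $I$ onto $[c,h]\subseteq I$ and contracts towards $p$. For large $n$ we thus have $\psi^{n}(I)\subseteq[\alpha\ell,h]$, and so $g^{n+3}(K)=I$.

\emph{Case $\beta h<1$.} By \eqref{E:shift}, $k(\beta^{2},\alpha\beta)=k-1$. By Proposition \ref{P:tent}(c), the induction hypothesis applies to $g^{2}$ on $W=(p/\alpha,p)$. It gives intervals $I'_{1},\dots,I'_{2^{k-1}}$, with union $A'$. Then $g$ permutes cyclically the intervals
\[
I'_{1},\ g(I'_{1}),\ I'_{2},\ g(I'_{2}),\ \dots,
\]
whose union is $A=A'\cup g(A')$. The sets $A'$ and $g(A')$ lie strictly on opposite sides of $p$. If $g(I'_{i})$ and $g(I'_{j})$ share a point or an interval, so do their images $I'_{i+1}$ and $I'_{j+1}$. Hence the $2^{k}$ intervals have disjoint interiors, and are disjoint if $h_{k}<1$. They are chaotic, because any subinterval lies in some $I'_{i}$ after at most one step.

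If $g^{2N}$ maps a neighborhood $V$ of $A'$ into $A'$, then $g^{2N+1}$ maps the neighborhood $V\cup g^{-1}(V)$ of $A$ into $A$. So $A$ is absorbing. Finally, every trajectory in $(0,1)$ enters $[p/\alpha,p]$: a point above $p$ is sent below $p$, and a point below $p/\alpha$ is multiplied by $\alpha$ until it enters. By the induction hypothesis, only countably many points of $[p/\alpha,p]$ never reach the interior of $A'$.
\end{proof}

\section{The dynamics of the duopoly game}\label{S:duopoly}

\subsection{The dynamics on the diagonal}

Firms that start with equal outputs keep equal outputs, and their common output evolves under $f$. The next proposition shows that, for the parameters not covered by Proposition \ref{P:dist}, the left and the zero branch of $f$ matter only in the first two steps.

\begin{proposition}\label{P:red}
Let $r>1$, $s\geq1$, $\gu=1$ and $g=g_{r,s}$, so that $f=g$ on $[x_{l},1]$, $c=x_{u}$ and $p=x_{r}^{*}$. Then $x_{l}<\ell<h<1$, and $f^{N}(\Rp)=I$ for some $N$.
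\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:red}]
From $r(1-\bl)\leq r(\bu-\bl)\leq1$ and $\bl=1/(2s)$ we get
\[
w:=r+2s-2rs\geq0,\qquad d:=r+s-rs=\frac{r+w}{2}>0 .
\]
Hence $h=rs/(r+s)<1$ and $\ell=sd/(r+s)$. Expanding both sides verifies the identity
\[
(r+s)(2r\ell-1)=(r-1)d+r(s-1)w .
\]
Its right side is positive, so $\ell>1/(2r)\geq x_{l}$ by \eqref{E:norm}.

Since $f_{l}\leq1/2<h$, we have $f\leq h$ everywhere. On $[0,h]$ we have $f\geq\min\{rx_{l},\ell\}>x_{l}$. From the second step on, every trajectory therefore stays in $[x_{l},h]$, where $f=g$. Proposition \ref{P:tent}(a) completes the proof.
\end{proof}

We can now prove Theorem 1 of \citet{RG}, keeping its numbering of the cases. Recall that $s\lesseqgtr1$ means $\gu\lesseqgtr2\bl$.

\begin{theorem}\label{T:main}
Under \eqref{E:par}, the map $f$ in \eqref{E:f} behaves as follows.
\begin{itemize}
\item[(i)] If $r<1$, the fixed point $x_{l}^{*}$ is stable and globally attracting.
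\item[(ii)] If $r=1$, all points of $[x_{l},x_{u}]$ are fixed, and they are stable but not attracting. Some iterate of $f$ maps $\Rp$ into this segment.
\item[(iii)] If $r>1$, then $x_{r}^{*}$ is the only fixed point, and:
\begin{itemize}
\item[(a)] For $s<1$, it is stable and globally attracting.
\item[(b)] For $s=1$, its multiplier is $-1$ and all other points of $[x_{u},f(x_{u})]$ have period two (a degenerate flip bifurcation). These 2-cycles are stable but not attracting. Some iterate of $f$ maps $\Rp$ into this segment.
\item[(c)] For $s>1$, it is repelling and there is a repelling 2-cycle. The map has a unique attractor $A$, made of $2^{k}$-cyclical chaotic intervals, with $k=k(r,s)$ as in \eqref{E:k}. Some iterate maps $\Rp$ onto $I=[f^{2}(x_{u}),f(x_{u})]$, and all but countably many points of $I$ are eventually mapped into $A$. For fixed $r$ and $s$ close enough to $1$, the intervals are disjoint and $k$ is the largest $j$ such that $r^{\lceil2^{j}/3\rceil}<r+1$.
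\item[(d)] For $s>1$, the inequality $f^{2}(x_{u})>x_{l}$ always holds. Let $q=f_{m}\circ f_{r}\circ f_{m}(x_{u})$. Then $x_{r}^{*}$ has a homoclinic orbit if and only if $q\leq x_{r}^{*}$. At $q=x_{r}^{*}$ two chaotic intervals merge at $x_{r}^{*}$, and for nearby parameters with $q>x_{r}^{*}$ there are two disjoint ones. For $q<x_{r}^{*}$ the attractor is the single chaotic interval $I$, and it attracts every trajectory.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
The fixed points are given by Proposition \ref{P:fixed}. Cases (i) and (iii)-(a) are contained in Proposition \ref{P:dist}.

Consider (ii). The two branches adjacent to $F=[x_{l},x_{u}]$ are non-increasing, so $f$ maps an open neighborhood $V$ of $F$ into $F$. The open sets $f^{-n}(V)$ increase with $n$, and they cover $\Rp$ by Proposition \ref{P:dist}. One of them thus contains the compact set $f(\Rp)$. Hence $f^{N}(\Rp)=F$ for some $N$, and $f^{N+1}=f^{N}$.

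In (iii)-(b) we have $\ell=c$, so $I=[x_{u},f(x_{u})]$ and $f(x)=1-x$ on $I$. Proposition \ref{P:red} gives $f^{N}(\Rp)=I$, and so $f^{N+2}=f^{N}$. In both (ii) and (iii)-(b), $f$ has only finitely many distinct iterates, all continuous, so every trajectory is stable. The fixed points and the 2-cycles are not isolated, and hence are not attracting.

Consider (iii)-(c). The multiplier of $x_{r}^{*}$ is $-s$. The point $z=s/(1+rs)$ satisfies $z<c<rz<1$ and $s(1-rz)=z$. So $\{z,rz\}$ is a 2-cycle of $g=g_{r,s}$, with multiplier $-rs<-1$. This cycle and the set $A$ of Proposition \ref{P:chaos} are compact and invariant, so they lie in $I$ by Proposition \ref{P:tent}(a). By Proposition \ref{P:red}, $f=g$ on a neighborhood of $I$. Hence $\{z,rz\}$ is a repelling cycle of $f$, and $A$ is an absorbing union of chaotic intervals of $f$, whose interior is reached from all but countably many points of $I$.

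For uniqueness, let $B$ be any attracting set. Then $B=f^{N}(B)\subseteq I$, so $B$ attracts all points of some interval $J\subseteq I$. An image of $J$ meets the interior of $A$, and therefore the images of $J$ cover $A$. Thus $B$ attracts, and hence contains, every periodic point of $A$. By density, $A\subseteq B$.

Now fix $r$, and let $j$ be the largest index with $h_{j}(r,1)<1$, that is, with $r^{e_{j}}<r+1$. Each $h_{i}(r,s)$ is continuous and strictly increasing in $s$. So $h_{j}(r,s)<1<h_{j+1}(r,s)$ for $s>1$ close to $1$, which gives the last assertion of (iii)-(c).

Consider (iii)-(d). Proposition \ref{P:red} gives $f^{2}(x_{u})=\ell>x_{l}$. Since $q=r\ell$, Proposition \ref{P:tent}(c) shows that $x_{r}^{*}-q$ has the sign of $h_{1}-1$. The description of the attractor for $q\leq x_{r}^{*}$ now follows from the last sentence of Proposition \ref{P:chaos} and from $f^{N}(\Rp)=I$. For $1/(rs)<h_{1}<1$ we have $h_{2}=rs\,h_{1}>1$, so there are exactly two intervals, and they are disjoint.

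Finally, a homoclinic point is a point other than $p=x_{r}^{*}$ that is eventually mapped to $p$ and has a backward trajectory converging to $p$. It must lie in $I$, which is an invariant neighborhood of $p$. Within $I$ it can reach $p$ only through $p/r$, so $p/r\in I$. Conversely, if $p/r\in I$, then $\psi^{n}(p/r)$, with $\psi(x)=1-x/s$, is a backward trajectory converging to $p$. Hence a homoclinic orbit exists exactly when $\ell\leq p/r$, that is, when $q\leq x_{r}^{*}$.
\end{proof}

Theorem \ref{T:main} is stronger than the original statement in two places. There, the chaotic intervals of (iii)-(c) are asserted only close to the flip bifurcation, and $f^{2}(x_{u})>x_{l}$ is a hypothesis of (iii)-(d). One point of wording also differs. The original (iii)-(b) sends every non-fixed point to a 2-cycle. This requires counting $x_{r}^{*}$ as a degenerate 2-cycle, because the non-fixed point $x_{r}^{*}/r$ is mapped to $x_{r}^{*}$.

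\subsection{The dynamics off the diagonal}

For unequal initial outputs, the chaotic intervals of $f$ give chaotic rectangles of $T$. We call a cycle of rectangles chaotic if periodic points are dense in it and every subrectangle has an image equal to a whole rectangle of the cycle. The following is Theorem 2 of \citet{RG}. Its additional hypotheses there, that $f(x_{u})<x_{m}$ and that chaotic intervals exist, hold automatically by Proposition \ref{P:red} and Theorem \ref{T:main}.

\begin{theorem}\label{T:plane}
Let $r,s>1$, and let $I_{1},\dots,I_{2^{k}}$ be the chaotic intervals of $f$. The squares $I_{i}\times I_{i}$ form one chaotic cycle of $T$, of length $2^{k}$. For $k=1$, each of $I_{1}\times I_{2}$ and $I_{2}\times I_{1}$ is invariant and chaotic. For $k>1$, the rectangles $I_{i}\times I_{j}$ with $i\neq j$ form $2^{k}-1$ chaotic cycles of length $2^{k}$. When the intervals are disjoint, each of these cycles is an attractor.
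\end{theorem}

The proof, given in the Appendix, uses the count of cycles of \citet{BMG}, as does the original one.

\section{Conclusions}\label{S:concl}

The six cases of the classification come from two estimates. When $r\leq1$ or $s<1$, the distance to an equilibrium decreases. Otherwise every trajectory follows a tent of height $h<1$ after two steps, and folding leaves an interval at least the fraction $h$ of its length. For $s>1$, either the right branch makes up for this loss, or the second iterate is again a tent of height less than one and the argument repeats.

The reduction to the tent depends on the assumption $\bu\geq\gu$. Without it the other branches can affect the long-run dynamics, and \citet{RG} report periodic behavior. That region, which lies outside their theorem, is not treated here.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Theorem \ref{T:plane}]
Let $n=2^{k}$. We have $T(I_{i}\times I_{j})=I_{j+1}\times I_{i+1}$, with indices modulo $n$. This gives the cycle of squares and the two invariant rectangles for $k=1$. Let $k>1$. Each step adds $2$ to the sum of the indices, so the period $m$ of a rectangle satisfies $n\mid2m$ and is even. For even $m$ we have $T^{m}(x,y)=(f^{m}(x),f^{m}(y))$, so the period is exactly $n$. The $n^{2}-n$ rectangles with $i\neq j$ thus form $n-1$ cycles.

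If $J\subseteq I_{i}$ is an interval, some $f^{t}(J)\subseteq I_{i+t}$ contains one of the chaotic intervals, and hence equals $I_{i+t}$. The same equality then holds for all larger $t$. So $T^{2nm}$ maps any given subrectangle of $I_{i}\times I_{j}$ onto $I_{i}\times I_{j}$ for all large $m$. Pairs of periodic points of $f$ are periodic for $T$, and they are dense in $A\times A$. Hence every cycle is chaotic.

Finally, $A\times A$ is absorbing because $A$ is. If the rectangles are disjoint, each cycle is absorbing by continuity. It contains no smaller attracting set: such a set would attract a subrectangle, hence all periodic points of the cycle, and would therefore be the whole cycle.
\end{proof}

\end{document}
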